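\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,setspace}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\lab}{\langle}
\newcommand{\rab}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\setstretch{1.2}

\title{\textsc{Orbifold Obstructions to Self-Dual Modules\\ for Mathieu Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether Mathieu moonshine can be realised on a self-dual vertex operator superalgebra, as Conway moonshine is. Under the usual positivity hypothesis we show that any realisation has cyclic orbifolds with Witten indices $-8$ and $-12$, and deduce that its central charge is at least $36$. In every central charge $M_{24}$ must act by outer automorphisms, and a lattice realisation must have rank divisible by $36$. A divisibility conjecture from the theory of topological modular forms would force the central charge to be a multiple of $72$.
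\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Monstrous moonshine is explained by a self-dual vertex operator algebra of central charge $24$ \cite{FLM}, and Conway moonshine by a self-dual vertex operator superalgebra of central charge $12$ \cite{Dun}. The observation of Eguchi--Ooguri--Tachikawa \cite{EOT}, which relates $M_{24}$ to the elliptic genus of a K3 surface, has no comparable explanation. It is the first of the 23 cases of umbral moonshine \cite{UM,MUM}. The predicted modules exist \cite{Gan,DGO}, but the existence proofs work with characters and supply no algebraic structure.

Vertex algebraic constructions are available for several of the smaller umbral groups. Some use cones in indefinite lattices \cite{DH,CS}. Others use free fermions together with bosonic ghosts \cite{DO,CD,ACH}. In particular, Cheng--Duncan \cite{CD} treat four cases of pure D-type in this way, and single out the module problem as the main open question of the subject. For $M_{24}$ there are partial results. Duncan--Mack-Crane \cite{DMC} recover most of the Jacobi forms $\phi_g$ of Mathieu moonshine from the Conway module, one group element at a time, and Beneish \cite{Ben} treats certain subgroups. New formulas for the associated mock modular forms appear in \cite{PZ}.

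One may hope that some other self-dual superalgebra would succeed where the Conway module fails. The objective of this work is to test that hope. Suppose that $V$ is a self-dual vertex operator superalgebra of central charge $c$ which realises Mathieu moonshine, in the sense of \S\ref{sec:mod:sd}. We prove the following.
\begin{enumerate}
\item There are cyclic orbifolds of $V$ with Witten indices $-8$ and $-12$ (Theorem \ref{thm:orb}).
\item We have $c\geq 36$ (Theorem \ref{thm:small}).
\item No non-trivial element of $M_{24}$ is an inner automorphism of $V$, whatever the value of $c$ (Theorem \ref{thm:inner}).
\item If $V$ is a lattice superalgebra then $36$ divides $c$ (Theorem \ref{thm:lat}).
\end{enumerate}
The first statement connects the module problem to a divisibility conjecture of Gaiotto--Johnson-Freyd \cite{GJF} and Lin--Pei \cite{LP}, which would imply that $72$ divides $c$ (Corollary \ref{cor:72}). We also show that the failure of \cite{DMC} at the classes 3B, 4C, 6B, 12B, 21AB and 23AB cannot be repaired in central charge $12$.

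These results fall short of solving the module problem. We construct no module for $M_{24}$, and we do not exclude self-dual realisations of large central charge.

The proofs rest on one observation. The multiplier systems of the $\phi_g$ are those of an anomalous symmetry \cite{GPRV}, and their relation to the anomaly of the Conway module is discussed in \cite{JF}. For $g$ in the class 3B or 4C the anomaly of $g$ cancels against that of the current which defines the elliptic variable. The product of $g$ with a suitable exponential of this current has constant supertrace, and we may orbifold by it. Cancelling one anomaly against another is a familiar device in physics, but we have not found this application in the literature.

The paper is arranged as follows. In \S\ref{sec:jac} we evaluate the $\phi_g$ at torsion points and derive congruences for Jacobi forms with integer coefficients. In \S\ref{sec:mod:sd} we recall what we need about self-dual superalgebras. The orbifolds are constructed in \S\ref{sec:mod:orb}, and the remaining theorems are proved in \S\S\ref{sec:mod:small}--\ref{sec:mod:lat}. In \S\ref{sec:disc} we discuss the divisibility conjecture and the modules of \cite{CD}.

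\section{Jacobi Forms and Torsion Points}\label{sec:jac}

Throughout we write $\ex(x):=e^{2\pi ix}$, $q:=\ex(\tau)$ and $y:=\ex(z)$, for $\tau$ in the upper half-plane $\HH$ and $z\in\CC$.

\subsection{Mathieu Moonshine Forms}\label{sec:jac:mat}

Let $\phi_{0,1}$ be the weak Jacobi form of weight $0$ and index $1$ with $\phi_{0,1}(\tau,0)=12$, and set
\begin{gather}\label{eqn:phi21}
\phi_{-2,1}(\tau,z):=(y-2+y^{-1})\prod_{n>0}\frac{(1-yq^n)^2(1-y^{-1}q^n)^2}{(1-q^n)^4}.
\end{gather}
For $g\in M_{24}$ let $\chi_g$ be the number of fixed points of $g$ in the defining action. The Jacobi forms of Mathieu moonshine \cite{Che,GHV,EH} are
\begin{gather}\label{eqn:phig}
\phi_g=\tfrac1{12}\chi_g\phi_{0,1}+T_g\phi_{-2,1}=2y+(\chi_g-4)+2y^{-1}+O(q),
\end{gather}
where $T_g$ is a modular form of weight $2$. We have $T_e=0$, so $\phi_e$ is the K3 elliptic genus and $\phi_e(\tau,0)=24$. We need three further $T_g$, which are given in Table \ref{tab:T}. Each of these classes is closed under inversion, and the square of a 4C element belongs to 2B.

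\begin{table}[h]
\centering\small
\caption{\small Three fixed-point-free classes of $M_{24}$}\label{tab:T}
\begin{tabular}{ccc}\toprule
$[g]$&cycle shape&$T_g$\\\midrule
2B&$2^{12}$&$2\eta(\tau)^8\eta(2\tau)^{-4}$\\
3B&$3^{8}$&$2\eta(\tau)^6\eta(3\tau)^{-2}$\\
4C&$4^{6}$&$2\eta(\tau)^4\eta(2\tau)^2\eta(4\tau)^{-2}$\\\bottomrule
\end{tabular}
\end{table}

\begin{lem}\label{lem:const}
For all $\tau\in\HH$ we have
\begin{gather}
\phi_{2B}(\tau,\tfrac12)=-8,\qquad \phi_{3B}(\tau,\pm\tfrac13)=-6,\qquad \phi_{4C}(\tau,\pm\tfrac14)=-4.
\end{gather}
\end{lem}
\begin{proof}
At $z=\frac12$, $\pm\frac13$ and $\pm\frac14$ the product (\ref{eqn:phi21}) equals
\begin{gather}
-4\frac{\eta(2\tau)^4}{\eta(\tau)^8},\qquad -3\frac{\eta(3\tau)^2}{\eta(\tau)^6},\qquad -2\frac{\eta(4\tau)^2}{\eta(\tau)^4\eta(2\tau)^2},
\end{gather}
respectively. Since $\chi_g=0$ in each case, the claim follows from Table \ref{tab:T}.
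\end{proof}

\subsection{Congruences}\label{sec:jac:cong}

Call a holomorphic function $\Phi$ on $\HH\times\CC$ an {\em integral form} of index $t$ and Witten index $\chi$ if it satisfies three conditions. First, $\Phi=\sum_{n,j\in\ZZ}C(n,j)q^ny^j$ for integers $C(n,j)$, where $n$ is bounded below and only finitely many $j$ occur for each $n$. Second, $\Phi(\tau,0)$ is the constant $\chi$. Third,
\begin{gather}\label{eqn:mod}
\Phi\left(\tfrac{a\tau+b}{c\tau+d},\tfrac{z}{c\tau+d}\right)=\ex\left(\tfrac{tcz^2}{c\tau+d}\right)\Phi(\tau,z)
\end{gather}
for $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$. Taking $-I$ in (\ref{eqn:mod}) gives $C(n,j)=C(n,-j)$. The first part of the next lemma is well known (cf. \cite{Bor,Gri}).

\begin{lem}\label{lem:moment}
Let $\Phi$ be an integral form of index $t$ and Witten index $\chi$.
\begin{enumerate}
\item We have $\sum_{j>0}j^2C(0,j)=\frac1{12}t\chi$.
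\item If $\Phi(\tau,\frac1n)$ is a non-zero constant then $t\in n\ZZ$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_2=1-24q-\cdots$ be the Eisenstein series of weight $2$. The function $\exp(\frac{\pi^2}3tE_2z^2)\Phi$ satisfies (\ref{eqn:mod}) with $0$ in place of $t$. So its coefficient of $z^2$, which is
\begin{gather}
\tfrac{\pi^2}{3}t\chi E_2-2\pi^2\sum_{n,j}j^2C(n,j)q^n,
\end{gather}
is a weakly holomorphic modular form of weight $2$ for $\SL_2(\ZZ)$. Such a form has constant term zero, and this is the first statement.

For the second, (\ref{eqn:mod}) gives $\Phi(-\frac1\tau,\frac1n)=\ex(\frac{t\tau}{n^2})\Phi(\tau,\frac\tau n)$. The left-hand side is a non-zero constant, and $\Phi(\tau,\frac\tau n)$ is unchanged by $\tau\mapsto\tau+n$. Hence $\ex(\frac tn)=1$.
\end{proof}

The values in Lemma \ref{lem:const} cannot be taken by a single integral form with Witten index $24$.

\begin{prop}\label{prop:nocircle}
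Let $\Phi$ be an integral form with Witten index $24$. Then $\Phi(\tau,\frac13)$ is not the constant $-6$. If $\Phi(\tau,\frac12)=-8$ then $\Phi(\tau,\frac14)$ is neither of the constants $\pm4$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:moment} we have $2t=\sum_{j>0}j^2C(0,j)$.

Suppose that $\Phi(\tau,\frac13)=-6$, and let $N_r$ be the sum of the $C(0,j)$ over $j\equiv r$ mod $3$. Then $N_1=N_2$, $N_0+2N_1=24$ and $N_0-N_1=-6$, so $N_1=10$. It follows that $2t\equiv N_1\equiv1$ mod $3$. But $t\in3\ZZ$ by the second part of Lemma \ref{lem:moment}.

Now suppose that $\Phi(\tau,\frac12)=-8$ and $\Phi(\tau,\frac14)=\pm4$, and define $N_r$ using residues modulo $4$. Then $N_1=N_3$ and
\begin{gather}
N_0+N_2+2N_1=24,\qquad N_0+N_2-2N_1=-8,\qquad N_0-N_2=\pm4.
\end{gather}
So $N_1=8$ and $N_2\in\{2,6\}$. Modulo $8$ the square $j^2$ is $1$, $4$ or $0$ according as $j$ is odd, twice an odd number, or divisible by $4$. Therefore $2t\equiv N_1+2N_2\equiv4$ mod $8$. This contradicts $t\in4\ZZ$.
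\end{proof}

\section{Self-Dual Modules}\label{sec:mod}

\subsection{Self-Dual Superalgebras}\label{sec:mod:sd}

A vertex operator algebra is {\em strongly rational} if it is simple, rational, $C_2$-cofinite, self-contragredient and of CFT type. It is {\em holomorphic} if in addition it has only one irreducible module. By a {\em self-dual superalgebra} we mean a simple vertex operator superalgebra $V=V^0\oplus V^v$ with only one irreducible module, whose even part $V^0$ is strongly rational, and whose odd part $V^v$ is non-zero with weights in $\ZZ+\frac12$. We require the irreducible $V^0$-modules other than $V^0$ to have positive weights.

We use the following facts from \cite{Hoe,DNR,HM}. The central charge $c$ is a positive element of $\frac12\ZZ$. The canonically twisted module is a sum $V_\tw=V^+\oplus V^-$ of two irreducible $V^0$-modules, with weights in $\frac c8+\ZZ$. If $c\notin\ZZ$ then $V^+\simeq V^-$. If $c\in\ZZ$ then $V^0$, $V^v$ and $V^\pm$ are all the irreducible $V^0$-modules, and their fusion rules and $S$-matrix are given by the discriminant form of the lattice $D_c$. If $4$ divides $c$ then $V^\pm$ carry non-degenerate invariant bilinear forms, unique up to scale.

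For an operator $A$ which preserves $V^\pm$ and commutes with $L(0)$ we set
\begin{gather}
Z_V(A):=\tr(Aq^{L(0)-\frac c{24}}|V^+)-\tr(Aq^{L(0)-\frac c{24}}|V^-).
\end{gather}
If $Z_V(1)$ is constant we call it the {\em Witten index} of $V$. A non-zero Witten index forces $\frac c8-\frac c{24}\in\ZZ$, that is, $c\in12\ZZ$.

\begin{lem}\label{lem:flav}
Let $V$ be a self-dual superalgebra with Witten index $\chi\neq0$. Let $x\in V_1$ be such that $x(0)$ is semisimple with integer eigenvalues on $V\oplus V_\tw$, and write $x(1)x=2t{\bf 1}$. Then $Z_V(y^{x(0)})$ is an integral form of index $t$ and Witten index $\chi$.
\end{lem}
\begin{proof}
By \cite{Miy,KM} the traces of $y^{x(0)}q^{L(0)-c/24}$ on the four irreducible $V^0$-modules are holomorphic on $\HH\times\CC$, and transform with index $t$ under the matrices which govern the ordinary characters. Since $c\in12\ZZ$, the $S$- and $T$-matrices fix the difference of the basis vectors indexed by $V^+$ and $V^-$.
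\end{proof}

Let $G$ be a subgroup of $M_{24}$. We say that $V$ {\em realises Mathieu moonshine for $G$} if the following hold.
\begin{itemize}
\item[(R1)] $G$ acts on $V$ by automorphisms, and acts compatibly on $V_\tw$ preserving $V^\pm$ and their invariant forms.
\item[(R2)] There is a $G$-invariant $J\in V_1$ such that $J(0)$ is semisimple with integer eigenvalues on $V\oplus V_\tw$, and $Z_V(gy^{J(0)})=\phi_g(\tau,z)$ for all $g\in G$.
\item[(R3)] For each non-trivial automorphism $h$ of $V^0$ of finite order, the irreducible $h$-twisted $V^0$-modules have positive weights.
\end{itemize}
The condition on forms in (R1) is automatic for $G=M_{24}$, since that group is perfect. Condition (R3) is the usual positivity hypothesis of orbifold theory. By (R2) the Witten index of $V$ is $24$, so $c\in12\ZZ$. Since $\phi_e$ has index $1$, Lemma \ref{lem:flav} gives $J(1)J=2\cdot{\bf 1}$.

For $g\in G$ of order $n$ define an operator on $V\oplus V_\tw$ by
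\begin{gather}\label{eqn:h}
h:=g\ex(\tfrac1nJ(0)).
\end{gather}
Then $h^n=1$ and $Z_V(h^j)=\phi_{g^j}(\tau,\frac jn)$. So Lemma \ref{lem:const} gives
\begin{gather}\label{eqn:Zh}
\begin{array}{ll}
Z_V(h^{\pm1})=-6&\text{ if $g\in$ 3B,}\\[2pt]
Z_V(h^{\pm1})=-4,\quad Z_V(h^2)=-8&\text{ if $g\in$ 4C.}
\end{array}
\end{gather}

\subsection{Orbifolds}\label{sec:mod:orb}

We reduce the orbifold construction to the purely even case. Given $c\in12\ZZ$, choose $l\in\{12,24\}$ so that $24$ divides $c+l$. Write $D_l$, $D_l^v$ and $D_l^\pm$ for the cosets of $D_l\subset\ZZ^l$ in its dual, where $D_l^+$ contains $(\frac12,\dots,\frac12)$. If $V$ is self-dual of central charge $c$ then
\begin{gather}\label{eqn:U}
U(V):=V^0\otimes V_{D_l}\;\oplus\; V^v\otimes V_{D_l^v}\;\oplus\; V^+\otimes V_{D_l^+}\;\oplus\; V^-\otimes V_{D_l^-}
\end{gather}
is a holomorphic vertex operator algebra. Conversely, let $U$ be a holomorphic vertex operator algebra of central charge $c+l$ which contains $V_{D_l}$, and suppose that the multiplicity spaces of the three other irreducible $V_{D_l}$-modules have positive weights. Then $U=U(V)$ for a self-dual superalgebra $V$. For this correspondence see \cite{Hoe,HM}.

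If $g$ is as in (R1) then $g\otimes1$ is an automorphism of $U(V)$. Indeed, the action of $g$ on $V$ lifts to the simple current extension $U(V)$, trivially on $V_{D_l}$, in two ways which differ by a sign on $V_\tw$. By Schur's lemma a lift acts on $V_\tw$ as a multiple of $g$, and the multiple is $\pm1$ because both preserve the invariant forms.

Let $\epsilon_1,\dots,\epsilon_l$ be the standard basis of $\ZZ^l$, and set $u:=\epsilon_1(-1)\cdots\epsilon_l(-1){\bf 1}\in V_{D_l}$. This vector is primary of weight $l$. Write $o(u)$ for its zero mode.

\begin{lem}\label{lem:u}
For $A$ acting on the four irreducible $V^0$-modules and commuting with $L(0)$ we have
\begin{gather}
\tr\left(o(u)(A\otimes1)q^{L(0)-\frac{c+l}{24}}\big|U(V)\right)=\tfrac12\eta(\tau)^{2l}Z_V(A).
\end{gather}
\end{lem}
\begin{proof}
Since the $\epsilon_i$ are orthogonal, only the term $\epsilon_1(0)\cdots\epsilon_l(0)$ of $o(u)$ contributes to a trace. So the graded trace of $o(u)$ on the module attached to a coset is $\eta^{-l}\sum\lambda_1\cdots\lambda_l\,q^{\lab\lambda,\lambda\rab/2}$, summed over that coset. For $D_l$ and $D_l^v$ it vanishes, because these cosets are stable under changing the sign of $\lambda_1$. For $D_l^\pm$ it is $\pm\frac12\eta^{2l}$, by Jacobi's identity $\eta^3=\sum_{r\in\ZZ+\frac12}(-1)^{r-\frac12}rq^{r^2/2}$.
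\end{proof}

We now recall cyclic orbifold theory \cite{DLM,EMS}. Let $U$ be holomorphic with central charge $c_U\in24\ZZ$, let $h$ be an automorphism of order $n$, and let $u\in U^h$ be primary of weight $l$. For each $i$ there is a unique irreducible $h^i$-twisted module $U(h^i)$, and the weights of $U(h)$ lie in one coset of $\frac1n\ZZ$. The graded trace of $o(u)$ on $U(h)$ is a non-zero multiple of the weight $l$ $S$-transform of the graded trace of $o(u)h$ on $U$. Suppose that the weights of $U(h)$ lie in $\frac1n\ZZ$, and that the $U(h^i)$ have positive weights for $0<i<n$. Then $h$ can be made to act on the $U(h^i)$ so that the functions
\begin{gather}
T(i,j):=\tr\left(o(u)h^jq^{L(0)-\frac{c_U}{24}}\big|U(h^i)\right)
\end{gather}
satisfy $T(i,j)|_l\gamma=T((i,j)\gamma)$ for $\gamma\in\SL_2(\ZZ)$, and so that $U':=\bigoplus_iU(h^i)^h$ is a holomorphic vertex operator algebra.

\begin{thm}\label{thm:orb}
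Let $V$ be a self-dual superalgebra of central charge $c$ which realises Mathieu moonshine for $G$. If $G$ meets the class 3B then there is a self-dual superalgebra of central charge $c$ with Witten index $-8$. If $G$ meets the class 4C then there is one with Witten index $-12$.
\end{thm}
\begin{proof}
Let $g\in G$ belong to 3B or 4C, let $n$ be its order, and regard the operator $h$ of (\ref{eqn:h}) as an automorphism of $U:=U(V)$. If $0<i<n$ then $h^i$ is non-trivial on $V^0$. For otherwise it would act by roots of unity on $V^+$ and $V^-$, and $Z_V(h^i)$ would be non-constant or of modulus $24$, contrary to (\ref{eqn:Zh}). In particular $h$ has order $n$. By (R3) the $U(h^i)$ have positive weights, and so do their multiplicity spaces for $V_{D_l}$.

By Lemma \ref{lem:u} and (\ref{eqn:Zh}), the graded trace of $o(u)h$ on $U$ is a non-zero multiple of $\eta^{2l}$. This is a modular form of weight $l$ for $\SL_2(\ZZ)$. So the graded trace of $o(u)$ on $U(h)$ is also a non-zero multiple of $\eta^{2l}$. Hence $U(h)$ has an integral weight, and all its weights lie in $\frac1n\ZZ$.

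The orbifold $U'$ therefore exists. It contains $V_{D_l}$, and by the positivity just noted we have $U'=U(V')$ for a self-dual superalgebra $V'$ of central charge $c$. Applying Lemma \ref{lem:u} to $V'$ gives
\begin{gather}
\tfrac12\eta^{2l}Z_{V'}(1)=\frac1n\sum_{i,j\bmod n}T(i,j).
\end{gather}
An element $(i,j)$ of order $d$ in $(\ZZ/n\ZZ)^2$ lies in the $\SL_2(\ZZ)$-orbit of $(0,\frac nd)$. Since $Z_V(h^{n/d})$ is constant it follows that
\begin{gather}\label{eqn:Tij}
T(i,j)=\tfrac12\eta^{2l}Z_V(h^{n/d}).
\end{gather}
For $n=3$ there are $8$ elements of order $3$. For $n=4$ there are $3$ of order $2$ and $12$ of order $4$. So $Z_{V'}(1)$ is
\begin{gather}
\tfrac13(24-8\cdot6)=-8\qquad\text{or}\qquad\tfrac14(24-3\cdot8-12\cdot4)=-12,
\end{gather}
respectively.
\end{proof}

\subsection{Small Central Charge}\label{sec:mod:small}

We use two classification results. A self-dual superalgebra of central charge $12$ either has $V_{\frac12}\neq0$, in which case $Z_V(1)=0$, or is the Conway superalgebra, for which $V^0=V_{D_{12}}$ and $Z_V(1)=\pm24$ \cite{CDR,HM}. The weight one space of a holomorphic vertex operator algebra of central charge $24$ is one of the Lie algebras in Schellekens' list \cite{Sch,EMS}, and each of these has dimension divisible by $12$.

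\begin{thm}\label{thm:small}
Let $V$ be a self-dual superalgebra of central charge $c$ which realises Mathieu moonshine for $G$.
\begin{enumerate}
\item If $G$ meets 3B, and in particular if $G=M_{24}$, then $c\geq36$.
\item If $c=12$ then $G$ meets neither 3B nor 4C, and has at least four orbits on the $24$ points. Consequently $G$ meets none of the classes 3B, 4C, 6B, 12B, 21AB and 23AB.
\end{enumerate}
\end{thm}
\begin{proof}
Recall that $c$ is a positive multiple of $12$. Let $V'$ be a superalgebra furnished by Theorem \ref{thm:orb}. If $c=12$ then its Witten index is $0$ or $\pm24$, so $G$ meets neither 3B nor 4C. If $c=24$ then $V'^0\oplus V'^+$ and $V'^0\oplus V'^-$ are holomorphic vertex operator algebras of central charge $24$. The Witten index of $V'$ is the difference of the dimensions of their weight one spaces, so it is divisible by $12$ and cannot be $-8$. This proves the first statement.

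If $c=12$ then $V$ is the Conway superalgebra. The weight $\frac12$ space of $V_\tw$ has dimension $24$ and lies in $V^+$. By (\ref{eqn:phig}) the kernel of $J(0)$ on this space is a $G$-module with character $\chi_g-4$. Its multiplicity of the trivial character is the number of orbits minus $4$, so there are at least four orbits. Finally, elements of 6B, 12B and 21AB have powers in 3B, and an element of 23AB has only two orbits.
\end{proof}

\subsection{Inner Automorphisms}\label{sec:mod:inner}

Let $I$ be the group generated by the operators $\exp(x(0))$ on $V\oplus V_\tw$, for $x\in V_1$. It is a connected reductive algebraic group \cite{DM,Mas}. An automorphism of $V$ is called {\em inner} if it is the restriction of an element of $I$. The next result places no condition on the central charge, and its proof does not use (R3).

\begin{thm}\label{thm:inner}
Let $V$ be a self-dual superalgebra which realises Mathieu moonshine for $G$. Then no element of $G$ in 3B or 4C acts on $V$ as an inner automorphism. If $G=M_{24}$ then no non-trivial element does.
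\end{thm}
\begin{proof}
Suppose that $g$ belongs to 3B or 4C and is inner. Let $n$ be its order, and define $h$ by (\ref{eqn:h}). Then some $h'\in I$ agrees with $h$ on $V$. Both preserve the invariant forms, so $h'=\pm h$ on $V_\tw$. If $n=3$ we replace $h'$ by its fourth power, and obtain $h'=h$. In either case $h'^n=1$.

An element of finite order in a connected reductive group lies in a maximal torus. Hence $h'=\ex(\frac1nx(0))$ for some $x\in V_1$ such that $x(0)$ is semisimple with integer eigenvalues on $V\oplus V_\tw$. By Lemma \ref{lem:flav} the function $\Phi:=Z_V(y^{x(0)})$ is an integral form with Witten index $24$. If $n=3$ then (\ref{eqn:Zh}) gives $\Phi(\tau,\frac13)=-6$. If $n=4$ it gives $\Phi(\tau,\frac12)=-8$ and $\Phi(\tau,\frac14)=\pm4$. Both contradict Proposition \ref{prop:nocircle}.

The elements of $G$ which act by inner automorphisms form a normal subgroup. Since $M_{24}$ is simple, the last statement follows.
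\end{proof}

\subsection{Lattice Superalgebras}\label{sec:mod:lat}

Lattices provide outer actions of large finite groups, so they are the natural next candidates. We need the following facts about an automorphism $h$ of order $3$ of $V_N$, for $N$ a positive-definite even unimodular lattice \cite{DN,BK,EMS}.

Any commuting semisimple elements of $(V_N)_1$ fixed by $h$ lie in an $h$-stable Cartan subalgebra, which after conjugation is $N\otimes\CC$. We may then write $h=\hat\nu\ex(\mu(0))$, where $\nu$ is an isometry of $N$ with $\nu^3=1$, the standard lift $\hat\nu$ is trivial on $V_{N^\nu}$, and $3\mu\in N^\nu$. Let $\pi:=\frac13(1+\nu+\nu^2)$, and let $N_\nu$ be the orthogonal complement of $N^\nu$ in $N$. Up to a conventional choice of sign, the weights of $N^\nu\otimes\CC$ on $V_N(h^{\pm1})$ form the cosets $\pm\mu+\pi(N)$. The module $V_N(h)$ is a tensor product of a twisted Fock space, the span of $\mu+\pi(N)$, and a space of dimension $d$, where $d^2=[N_\nu:(1-\nu)N]$. Its conformal weights lie in
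\begin{gather}\label{eqn:wt}
\tfrac1{18}\operatorname{rank}N_\nu+\tfrac12\lab\mu,\mu\rab+\tfrac13\ZZ.
\end{gather}

\begin{thm}\label{thm:lat}
Let $L$ be a positive-definite odd unimodular lattice. If $V_L$ realises Mathieu moonshine for a group which meets 3B, then the rank of $L$ is divisible by $36$.
\end{thm}
\begin{proof}
Let $V=V_L$, and keep the notation $h$, $U$, $V'$ from the proof of Theorem \ref{thm:orb}, with $n=3$. Now $U=V_N$ for an even unimodular lattice $N$. Write $h=\hat\nu\ex(\mu(0))$ as above, for a Cartan subalgebra containing $J$ and the $\epsilon_i$. Let $K$ be the orthogonal complement of $D_l$ in $N$. It has rank $c$ and determinant $4$, and $J$ is a vector of norm $2$ in $K^\nu$.

Since $h$ is trivial on $V_{D_l}$, the projection of $\mu$ to the span of $D_l$ lies in $D_l^*$. We may replace $\mu$ by $4\mu$ and subtract an element of $D_l$. So we may assume that $3\mu\in K^\nu$.

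Let $\ZZ_3$ denote the $3$-adic integers and let $\omega$ be a primitive cube root of unity. As a module for the cyclic group $C_3$, acting through $\nu$, we have
\begin{gather}
K\otimes\ZZ_3\simeq\ZZ_3^{\,a}\oplus\ZZ_3[\omega]^s\oplus\ZZ_3[C_3]^r
\end{gather}
for some $a$, $s$ and $r$. Then $c=a+2s+3r$, the rank of $N_\nu$ is $2(r+s)$, and $d^2=3^s$. As $K\otimes\ZZ_3$ is unimodular, the dual of $K^\nu\otimes\ZZ_3$ is $\pi(K\otimes\ZZ_3)$, and the quotient is $(\ZZ/3\ZZ)^r$. So the quadratic form on $K^\nu/3K^\nu$ has rank $a$.

We first bound $a$. Let $x\in K^\nu$ satisfy $\lab x,3\mu\rab\equiv0$ mod $3$. Then $x$ defines an element of $V'_1$ whose zero mode has integer eigenvalues on $U'$. Since $V'$ has Witten index $-8$, Lemmas \ref{lem:flav} and \ref{lem:moment} show that $\frac13\lab x,x\rab$ is an integer. Thus the orthogonal complement of $3\mu$ in $K^\nu/3K^\nu$ is totally isotropic. It has codimension at most $1$, so $a\leq2$. Also $a\geq1$, because $\lab J,J\rab=2$.

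Next we bound $s$. By (\ref{eqn:Tij}) the graded trace of $o(u)$ on $U(h)$ is $-3\eta^{2l}$. It is also $d$ times a series with coefficients in $\ZZ[\frac12]$, because the $\epsilon_i(0)$ have eigenvalues in $\frac12\ZZ$. Hence $d$ divides $3$, and $s\in\{0,2\}$.

Since $3$ divides $c=a+2s+3r$ we have $a\equiv s$ mod $3$, and so $a=s=2$. In a non-degenerate plane an isotropic line is its own orthogonal complement, so $\lab3\mu,3\mu\rab\equiv0$ mod $3$. This norm is even, and therefore $\frac12\lab\mu,\mu\rab\in\frac13\ZZ$. The weights of $U(h)$ lie in $\frac13\ZZ$, so (\ref{eqn:wt}) shows that $3$ divides $r+s$. Thus $r\equiv1$ mod $3$, and $c=6+3r$ is divisible by $9$. Since $12$ divides $c$, the proof is complete.
\end{proof}

\section{Discussion}\label{sec:disc}

We close with a conditional consequence of Theorem \ref{thm:orb}, and some remarks on the constructions which our results leave open.

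\vspace{12pt}
\noindent{\em Relation to Topological Modular Forms}
\vspace{4pt}

The Stolz--Teichner programme predicts that the Witten index of a self-dual superalgebra of central charge $12k$ is divisible by $24/\gcd(24,k)$. This is formulated for supersymmetric theories in \cite{GJF}, and without supersymmetry in \cite{LP}. The cases $k=1$ and $k=2$ are the facts used in \S\ref{sec:mod:small}. To our knowledge the general case is open.

\begin{cor}\label{cor:72}
Assume this prediction. If a self-dual superalgebra realises Mathieu moonshine for $M_{24}$ then its central charge is divisible by $72$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:orb} the integer $24/\gcd(24,k)$ divides both $8$ and $12$. So it divides $4$, and $6$ divides $k$.
\end{proof}

Theorem \ref{thm:lat} establishes the $3$-primary part of this conclusion for lattice superalgebras, without assuming the prediction.

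\vspace{12pt}
\noindent{\em Relation to Pure D-Type Umbral Moonshine}
\vspace{4pt}

The meromorphic Jacobi forms of \cite{CD} for $D_6^{\oplus4}$, $D_8^{\oplus3}$, $D_{12}^{\oplus2}$ and $D_{24}$, taken at the identity element and divided by $i\eta^3/\theta_1$, are weak Jacobi forms of weight $0$. Their values at $z=0$ are $8$, $6$, $4$ and $2$. None of these is divisible by $12$, so none of the four forms arises from a self-dual superalgebra of central charge at most $24$. The modules of \cite{CD} avoid this restriction by using bosonic ghosts.

\vspace{12pt}
\noindent{\em Remaining Possibilities}
\vspace{4pt}

Proposition \ref{prop:nocircle} concerns only functions. It therefore applies beyond vertex algebras, to any theory in which a connected symmetry group gives rise to integral forms. It does not apply when that group acts on bosonic ghosts, because the refined traces then have poles.

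Our theorems thus leave three kinds of construction for $M_{24}$ untouched. These are outer actions on self-dual superalgebras of large central charge, theories with charged bosonic ghosts, and theories which are not holomorphic. We do not know whether any of them yields a natural module.

\end{document}
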